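\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amscd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bbC{\mathbb C}
\newcommand\bbH{\mathbb H}
\newcommand\bbQ{\mathbb Q}
\newcommand\bbR{\mathbb R}
\newcommand\bbS{\mathbb S}
\newcommand\bbZ{\mathbb Z}
\newcommand\fA{\mathfrak A}
\newcommand\fC{\mathfrak C}
\newcommand\fD{\mathfrak D}
\newcommand\fJ{\mathfrak J}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cK{\mathcal K}
\newcommand\cQ{\mathcal Q}
\newcommand\cU{\mathcal U}
\newcommand\bU{\mathbf U}
\newcommand\rK{\widetilde K}
\newcommand\Gc{G^{-\infty}_{\Phi}}
\newcommand\fc{\Psi^{-\infty}_{\Phi}}
\newcommand\pa{\partial}
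\newcommand\ch{\operatorname{ch}}
\newcommand\End{\operatorname{End}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Id{\operatorname{Id}}
\newcommand\ind{\operatorname{ind}}
\newcommand\Map{\operatorname{Map}}
\newcommand\pt{\operatorname{pt}}
\newcommand\rank{\operatorname{rank}}
\newcommand\Un{\operatorname{U}}

\begin{document}

\title[Bott Periodicity and its Failure]
{Bott Periodicity and its Failure for Fibred Cusp and Fibred Corner Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The group $\Gc(X;E)$ of invertible smoothing perturbations of the identity is
studied on a manifold with fibred corners of arbitrary depth, with no
hypothesis on the fibres and no stabilization of $E$. Its homotopy groups are
the reduced $K$-homology groups of the singular set, in all degrees if no
boundary fibration is a finite covering, and in an explicit optimal range
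otherwise. The group satisfies Bott periodicity if and only if $E$ has total
rank one over every finite fibre. When this condition fails, no iterated loop
space of $\Gc(X;E)$ is an infinite loop space.
\end{abstract}
\maketitle

\section*{Introduction}

On a closed manifold, the invertible operators differing from the identity by
a smoothing operator form a classifying space for odd $K$-theory, so their
homotopy groups are the periodic ones found by Bott \cite{Bott}. In the
presence of a boundary, the answer depends on the geometry at infinity. Let $X$
be a compact manifold with a boundary fibration $\Phi:\pa X\to Y$, let $E$ be a
complex vector bundle, and let $\fc(X;E)$ be the algebra of smoothing fibred
cusp operators of Mazzeo and Melrose \cite{MM}. The main theorem of Rochon's
paper \cite{Rochon} concerns the group
\[
 \Gc(X;E)=\{\Id+Q\;|\;Q\in\fc(X;E),\ \Id+Q\text{ invertible}\}.
\]
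It states that, if the fibres of $\Phi$ have positive dimension, then
\begin{equation}
 \pi_k(\Gc(X;E))\cong
 \begin{cases}
 \ker[\ind_t:K^0_c(T^*Y)\to\bbZ], & k\text{ even},\\
 K_c^{-1}(T^*Y), & k\text{ odd}.
 \end{cases}
\label{rochon}\end{equation}
By Poincar\'e duality, the right hand side is the reduced $K$-homology group
$\rK_k(Y)$. The hypothesis excludes finite coverings, and with them the
scattering calculus. For these, \eqref{rochon} is obtained in \cite{Rochon}
only after replacing $E$ by a bundle of infinite rank.

In this paper, we remove the hypothesis on the fibres and allow corners of any
depth. Thus $X$ is a compact connected manifold with fibred corners, of
dimension $l+1\ge2$, and the operators are those of Debord, Lescure and Rochon
\cite{DLR}. Collapsing the fibres of $\pa X$ gives a stratified space $S$, the
singular set, which is $Y$ when there are no corners. Let $B_\alpha$ run over
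the components of the bases of those boundary fibrations which are finite
coverings. Let $r_\alpha$ be the rank of $E$ times the degree of the covering
over $B_\alpha$, and let $c_\alpha$ be the lowest degree in which
$H_*(B_\alpha,\pa B_\alpha;\bbZ)$ is non-zero.
\textbf{The first main result, theorem~\ref{main}}, places a homomorphism
\[
 \kappa_k:\pi_k(\Gc(X;E))\to\rK_k(S)
\]
in a long exact sequence. It shows that $\kappa_k$ is an isomorphism for all
$k$ if there is no finite fibre, and in general for
\[
 k\le \min_\alpha\big(2(r_\alpha-l)+c_\alpha\big)-2 .
\]
For a manifold with boundary whose fibration is a finite covering, with
$r=\deg\Phi\cdot\rank E>l$, this means that \eqref{rochon} holds for
$k\le 2(r-l)-2$. Theorem~\ref{sharp} shows that it is false for $k=2(r-l)-1$,
for \emph{every} such $X$, $\Phi$ and $E$.

One could still hope for a periodicity involving other groups, or one setting
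in only in high degrees. \textbf{The second main result,
theorem~\ref{criterion}}, decides this:
\[
 \Omega^2\Gc(X;E)\simeq\Gc(X;E)\quad\Longleftrightarrow\quad
 r_\alpha=1\text{ for every }\alpha .
\]
In the periodic case we compute all the homotopy groups. In the other case, no
iterated loop space of $\Gc(X;E)$ is an infinite loop space. For manifolds with
boundary, the homotopy groups then contain $p$-torsion for every large prime
$p$. We do not evaluate the groups in the non-periodic case beyond the range
above, where they involve unstable homotopy groups of unitary groups.

The case $Y=\pt$ of \eqref{rochon} is due to Melrose and Rochon \cite{MR1}, and
an analogue for periodic ends was recently found by Taylor \cite{Taylor}.
Stable homotopy classes of fully elliptic operators were identified with
$K$-homology in \cite{MR2} for fibred boundaries and in \cite{DLR} for fibred
corners. For a calculus of edge type on stratified spaces, Nazaikinskii, Savin
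and Sternin \cite{NSS} identified the $K$-theory of the operators with
vanishing interior symbol with the reduced $K$-homology of the singular set.
Our proposition~\ref{stable} is the counterpart of their theorem and uses the
same comparison map. It is also closely related to the duality of \cite{DLR},
although we prove it directly by a local argument. These $K$-theoretic
results all allow bundles to be added freely, so they detect neither the exact
range of \eqref{rochon} nor the failure of periodicity.

Section~\ref{sec.calc} recalls the calculus, and section~\ref{sec.K} computes
the $K$-theory of its smoothing operators. In section~\ref{sec.stab} we measure
the effect of stabilizing $E$, which leads in section~\ref{sec.hg} to the
homotopy groups. Section~\ref{sec.serre} is purely topological. It extends to
twisted coefficients the theorem of Serre that a simply connected finite
complex with non-trivial mod $2$ homology has infinitely many non-zero homotopy
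groups. This is used in section~\ref{sec.per} to prove the periodicity
criterion. Throughout, $\simeq$ denotes weak homotopy equivalence.

\section{Operators on Manifolds with Fibred Corners}\label{sec.calc}

Let $X$ be a compact connected manifold with corners, of dimension $l+1\ge 2$
and with non-empty boundary. Its boundary hypersurfaces $H_i$ are embedded and,
as in \cite{Rochon}, may be disconnected. A \textbf{fibred corner structure}
\cite[\S1]{DLR} consists of fibre bundles $\Phi_i:H_i\to Y_i$ and of a partial
order in which two hypersurfaces are comparable exactly when they meet. For
$H_i<H_j$, the set $\Phi_j(H_i\cap H_j)$ is required to be a boundary
hypersurface of $Y_j$, and $\Phi_i$ is required to factor on $H_i\cap H_j$ as
$\Phi_j$ followed by a surjective submersion onto $Y_i$. All boundary
hypersurfaces of $Y_j$ must arise in this way.

Let $q:X\to\widehat X$ be the quotient map collapsing each fibre of each
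$\Phi_i$ to a point. The \textbf{singular set} $S=q(\pa X)$ is a compact
stratified space with strata $\sigma_i=Y_i\setminus\pa Y_i$.

Fix boundary defining functions $x_i$ coming from an iterated fibred tube
system, as in \cite[\S\S1--2]{DLR}. The calculus is attached to the vector
fields $\xi$ which are tangent to the fibres of each $\Phi_i$ and satisfy
$\xi x_i\in x_i^2C^\infty(X)$. Let $E\to X$ be a Hermitian bundle of positive
rank, and define $L^2(X;E)$ with a density dual to these vector fields.

The elements of $\fc(X;E)$ are the operators whose kernels are smooth on the
blown-up double space of \cite[\S3]{DLR} and vanish to infinite order at all
boundary hypersurfaces other than the front faces. They form a Fr\'echet space,
continuously included in the bounded operators on $L^2(X;E)$. We let
$\Gc(X;E)$ be the set of elements of $\Id+\fc(X;E)$ which are invertible on
$L^2$, with the $C^\infty$-topology. By spectral invariance \cite[\S9]{DLR},
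their inverses are of the same form. When $X$ has no corners, this is the group
of the introduction.

\begin{definition}
Let $H^f$ be the union of the $H_i$ for which $\Phi_i$ has finite fibres. These
hypersurfaces are maximal, hence pairwise disjoint. Let $B$ be the disjoint
union of their bases, with components $B_\alpha$, and set
\[
 W=T^*B\times\bbR,\qquad S'=S\setminus(B\setminus\pa B).
\]
Let $\cE\to B$ be the direct image of $E$, whose fibre at $y\in Y_i$ is
$\bigoplus_{z\in\Phi_i^{-1}(y)}E_z$, and let $r_\alpha$ be its rank over
$B_\alpha$. We also write $\cE$ for its pull-back to $W$, and $W_\alpha$ for
the part of $W$ over $B_\alpha$.
\end{definition}

Notice that $\dim B=l$ and that $S'$ is closed in $S$.

Let $\cG$ be the complement, in the double space, of the boundary
hypersurfaces which are not front faces. Kernels with compact support in $\cG$
are dense in $\fc(X;E)$. By \cite[\S4]{DLR}, $\cG$ is an amenable Hausdorff Lie
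groupoid over $X$. Over the interior it is the pair groupoid, and over
$H_i'=H_i\setminus\bigcup_{H_j>H_i}H_j$ it is
\[
 H_i'\times_{Y_i}N_i\times_{Y_i}H_i',
\]
where $N_i\cong TY_i\oplus\bbR$ is regarded as a bundle of groups. Since the
interior is dense, the norm closure $\fA$ of $\fc(X;E)$ is the $C^*$-algebra of
$\cG$ with coefficients in $E$. It contains the compact operators $\cK$.

By Fourier transform, the subquotient of $\fA$ corresponding to $H_i'$ consists
of the continuous families, parametrized by $N_i^*$ and vanishing at infinity,
of compact operators on the fibres of $\Phi_i$. If these fibres have positive
dimension, it is isomorphic to $C_0(N_i^*)\otimes\cK$, because bundles of
infinite dimensional Hilbert spaces are trivial. Restricting to $H^f$, we
obtain the following statement.

\begin{proposition}\label{ideal}
The indicial families at $H^f$ give a short exact sequence
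\[
 0\to\fJ\to\fA\overset{N}{\to}\fC\to0,\qquad \fC=C_0(W;\End\cE).
\]
The ideal $\fJ$ is the closure of the kernels with compact support in
$\cG|_{X\setminus H^f}$. It has a finite composition series whose subquotients
are stable, that is, of the form $J_0\otimes\cK$.
\end{proposition}

We will also need the usual local description of the kernels, in a convenient
form. Let $Z$ be a fibre of $\Phi_i$ over a point of $\sigma_i$. It is a
manifold with fibred corners, with its own groupoid $\cG_Z$ and density
$\nu_Z$. Put $w=\prod_{H_j>H_i}x_j|_Z$ and $d=\dim Y_i+1$. Let $\bbH$ be the
union of $\bbR^d$ and an open hemisphere at infinity in its radial
compactification. Thus $\bbH\cong[0,1)\times\bbR^{d-1}$, and the translations
of $\bbR^d$ extend to a continuous action on $\bbH$.

\begin{lemma}\label{model}
Let $O$ be a non-empty convex open subset of a sufficiently small chart of
$\sigma_i$. Then $\Phi_i^{-1}(O)$ has a $q$-saturated open neighbourhood
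$\cU\cong\bbH\times Z$ with the following properties.
\begin{enumerate}
\item The set $q(\cU\cap\pa X)$ is the product of $O$ with the open cone on the
singular set of $Z$, compatibly with the strata.
\item For interior points $(h,z)$ and $(h',z')$ of $\cU$, put $v=(h-h')/w(z)$.
Then $(h,v,(z,z'))$ extends to a diffeomorphism from the part of $\cG$ over
$\cU\times\cU$ onto $\bbH\times\bbR^d\times\cG_Z$.
\item Up to a smooth positive factor, the density on $\cU$ is
$w^{-d}\,dh\,\nu_Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use tubular neighbourhoods and Ehresmann's lemma for fibred corners, see
\cite[\S1]{DLR} and \cite[Appendix A]{KR}. They identify a neighbourhood with
$[0,\epsilon)_x\times O\times Z$, where $x=x_i$, by the flows of lifts of the
coordinate vector fields which, for $H_j>H_i$, are projectable under $\Phi_j$
and send $x_j$ into $x_j^2C^\infty$. The fibration $\Phi_i$ becomes the
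projection onto $O$. For $H_j>H_i$, the fibration $\Phi_j$ becomes the product
of the identity of $[0,\epsilon)\times O$ with the corresponding fibration of
$Z$, and $x_j$ agrees to first order with a function on $Z$. This gives (1).

Choose a diffeomorphism $y:O\to\bbR^{d-1}$. Near the front faces, the
coordinates of \cite[\S3]{DLR} consist of those of $\cG_Z$ together with
\[
 x,\quad y,\quad \tau=\frac{x-x'}{x^2w},\quad \zeta=\frac{y-y'}{xw},
\]
and the density is $x^{-d-1}w^{-d}\,dx\,dy\,\nu_Z$. Let
$\varphi:(1/\epsilon,\infty)\to\bbR$ be a diffeomorphism equal to the identity
near $\infty$, and put $h=(\varphi(1/x),y/x)$. This identifies
$[0,\epsilon)\times O$ with $\bbH$. For small $x$ we have
$v=(v_0,\zeta+v_0y')$ with $v_0=-\tau/(1-xw\tau)$, which is a smooth change of
coordinates. For $x>0$, passing from $(x,y)$ to $h$ is a diffeomorphism, so it
also changes the difference quotients by $w$ smoothly. This gives (2) and (3).
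\end{proof}

For a $C^*$-algebra $A$, let $\GL_n(A)$ be the group of invertible elements in
$1+M_n(A)$, and let $\GL_\infty(A)$ be the direct limit. By Bott periodicity,
\[
 \Omega^2\GL_\infty(A)\simeq\GL_\infty(A),\qquad
 \pi_k(\GL_\infty(A))=K_{k+1}(A).
\]
A theorem of Palais \cite{Palais} says that, for a continuous linear map with
dense image between metrizable locally convex spaces, the preimage of an open
set maps to that set by a homotopy equivalence. Hence the inclusion
\begin{equation}
 \Gc(X;E)\to\GL_1(\fA)
\label{palais}\end{equation}
is a homotopy equivalence. Both spaces have the homotopy type of CW-complexes.

\section{The $K$-Theory of Smoothing Operators}\label{sec.K}

The algebra $C(\widehat X)$ acts on $L^2(X;E)$ by multiplication, and no
non-zero function acts compactly. For a closed set $F\subset S$, let $\fD(F)$
be the $C^*$-algebra of bounded operators $T$ such that $[T,f]$ is compact for
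all $f\in C(\widehat X)$ and $fT$ is compact whenever $f|_F=0$. Paschke duality
and excision \cite[Chapter 5 and \S6.5]{HR} give
\begin{equation}
 K_{k+1}(\fD(F))\cong\rK_k(F).
\label{paschke}\end{equation}
For $F=\emptyset$ we have $\fD(F)=\cK$, and we use the usual convention
$\rK_k(\emptyset)=K_{k+1}(\pt)$.

\begin{lemma}
We have $\fA\subset\fD(S)$ and $\fJ\subset\fD(S')$.
\end{lemma}
\begin{proof}
By Schur's test, uniform convergence of kernels supported in a fixed compact
subset of $\cG$ implies convergence in norm. A continuous compactly supported
kernel vanishing over $\pa X$ therefore defines a compact operator. Let $T$
have a compactly supported kernel. The source and range of an element of
$\cG|_{\pa X}$ have the same image under $q$, so the kernel of $[T,f]$ vanishes
over $\pa X$. So does the kernel of $fT$ if $f|_S=0$. If $T$ is supported over
$X\setminus H^f$, it suffices that $f|_{S'}=0$.
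\end{proof}

To see that these inclusions are isomorphisms in $K$-theory, we show that both
sides vanish locally. For $\cU$ as in lemma~\ref{model}, let $\fA(\cU)$ be the
closure of the kernels with compact support in the part of $\cG$ over
$\cU\times\cU$. If $\sigma_i\subset S'$, define $\fJ(\cU)$ in the same way
using $\cU\setminus H^f$.

\begin{lemma}\label{vanishing}
The algebras $\fA(\cU)$ and $\fJ(\cU)$ have trivial $K$-theory.
\end{lemma}
\begin{proof}
Up to unitary equivalence, we may assume that $E|_{\cU}$ is pulled back from
$Z$ and that the density is $w^{-d}dh\,\nu_Z$. Let $\mathcal P$ be the space of
operators with kernels $b(v,z,z')$, where $b$ is smooth with compact support in
$\bbR^d\times\cG_Z$. These operators are bounded and commute with translations
in $h$. By lemma~\ref{model} and Schur's test, $\fA(\cU)$ is the closed span of
the products $f(h)T$ with $f\in C_0(\bbH)$ and $T\in\mathcal P$.

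For $\eta\in\bbR^d$, conjugation by $e^{i\eta\cdot h}$ multiplies a kernel by
$e^{iw(z)\eta\cdot v}$. It thus defines a strongly continuous action of
$\bbR^d$ on $\fA(\cU)$. Since the action is implemented by unitaries, the
regular representation of the crossed product is equivalent, after a Fourier
transform, to the representation on $L^2(\cU;E)\otimes L^2(\bbR^d_t)$ in which
$A\in\fA(\cU)$ acts as $A\otimes1$ and $\eta$ acts as $e^{i\eta\cdot(h-t)}$.
Hence $\fA(\cU)\rtimes\bbR^d$ is the closed span of the operators
\[
 g(h-t)f(h)T,\qquad g\in C_0(\bbR^d),\quad f\in C_0(\bbH),\quad T\in\mathcal P.
\]
The unitary substitution $h\mapsto h+t$ commutes with $T$ and turns these into
$g(h)f(h+t)T$. Now $(h,t)\mapsto(h,h+t)$ is a homeomorphism of
$\bbR^d\times\bbH$. The functions $g(h)f(h+t)$ therefore have the same closed
span as the functions $g(h)f(t)$, namely $C_0(\bbR^d\times\bbH)$. It follows
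that
\[
 \fA(\cU)\rtimes\bbR^d\cong\mathfrak N\otimes C_0(\bbH),
\]
where the $C^*$-algebra $\mathfrak N$ is the closed span of the $g(h)T$. The
right hand side is contractible, since $\bbH\cong[0,1)\times\bbR^{d-1}$. We
conclude by Connes' Thom isomorphism
$K_k(A\rtimes\bbR^d)\cong K_{k+d}(A)$, see \cite{Connes}. For $\fJ(\cU)$,
replace $\cG_Z$ by its restriction to $Z\setminus H^f$.
\end{proof}

\begin{proposition}\label{stable}
The inclusions $\fA\subset\fD(S)$ and $\fJ\subset\fD(S')$ induce isomorphisms
\[
 K_{k+1}(\fA)\cong\rK_k(S),\qquad K_{k+1}(\fJ)\cong\rK_k(S').
\]
\end{proposition}
\begin{proof}
The algebra $C(S)$ acts centrally on $A=\fA/\cK$ and on $D=\fD(S)/\cK$. To a
locally closed set $L=V\setminus V_0$, where $V_0\subset V\subset S$ are open,
associate $A_L=C_0(V)A/C_0(V_0)A$, and similarly $D_L$. Call $L$
\textbf{good} if $A_L\to D_L$ is an isomorphism in $K$-theory. By the five
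lemma, it suffices to show that $S$ is good.

If $L_0$ is open in $L$ and two of the sets $L_0$, $L$, $L\setminus L_0$ are
good, then so is the third. In particular, a locally closed set is good if its
intersections with the strata are. Also, if $O_1$, $O_2$ and $O_1\cap O_2$ are
good open subsets of a stratum, then $O_1\cup O_2$ is good. By continuity of
$K$-theory, an increasing union of good open subsets of a stratum is good.

We show that all open subsets of $\sigma_i$ are good, assuming this for all
$\sigma_j$ with $H_j>H_i$. Take $O$ and $\cU$ as in lemma~\ref{model} and put
$V=q(\cU\cap\pa X)$. Let $\fD_V$ be the closure of the union of the $\fD(F)$
over compact sets $F\subset V$. There is a map of extensions
\[
\begin{CD}
 0@>>>\cK(L^2(\cU;E))@>>>\fA(\cU)@>>>A_V@>>>0\\
 @.@VVV@VVV@VVV\\
 0@>>>\cK@>>>\fD_V@>>>D_V@>>>0.
\end{CD}
\]
The left arrow is an isomorphism in $K$-theory, and $K_*(\fA(\cU))=0$ by
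lemma~\ref{vanishing}. Being the product of $O$ with an open cone, $V$ is
exhausted by compact contractible sets, so $K_*(\fD_V)=0$ by \eqref{paschke}.
Thus $V$ is good. The set $V\setminus O$ is good by induction, so $O$ is good.

Intersections of convex sets are convex. Hence finite unions of convex open
subsets of a small chart are good, and then so are all open subsets of that
chart. Taking finite and increasing unions once more gives all open subsets of
$\sigma_i$. This completes the induction, and $S$ is good.

The same proof applies to $\fJ$ and $S'$, since $V\cap S'$ is again the product
of $O$ with an open cone.
\end{proof}

\section{Stabilization}\label{sec.stab}

We now compare $\GL_1(\fA)$ with $\GL_\infty(\fA)$. The next lemma is in the
spirit of the non-stable $K$-theory of Rieffel \cite{Rieffel} and Thomsen
\cite{Thomsen}. For a $C^*$-algebra $J$, let $L_n(J)$ be the space of columns
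$\xi\in e_n+J^n$ such that $\xi^*\xi$ is invertible, where $e_1,\dots,e_n$ is
the standard basis.

\begin{lemma}\label{columns}
Suppose that $J$ has a finite composition series with stable subquotients, and
let $n\ge2$. Then $L_n(J)$ is weakly contractible, and $g\mapsto ge_n$ is a
surjective fibration $\GL_n(J)\to L_n(J)$.
\end{lemma}
\begin{proof}
If $\xi'$ is close to $\xi$, then $1+(\xi'-\xi)(\xi^*\xi)^{-1}\xi^*$ is an
element of $\GL_n(J)$ close to $1$ which sends $\xi$ to $\xi'$. Hence the
components of $L_n(J)$ are the orbits of the identity component of $\GL_n(J)$,
and $g\mapsto ge_n$ is locally trivial over its image. Moreover
\[
 \pi_k(L_n(J))=\pi_0(L_n(C_0(\bbR^k)\otimes J)),
\]
and $C_0(\bbR^k)\otimes J$ satisfies the same hypothesis as $J$. So it suffices
to prove that $L_n(J)$ is connected.

If $I\subset J$ is an ideal, the identity component of $\GL_n(J)$ maps onto
that of $\GL_n(J/I)$. Thus $L_n(J)$ is connected if $L_n(J/I)$ and $L_n(I)$
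are, and we may assume that $J=J_0\otimes\cK$.

Let $\xi=e_n+\eta\in L_n(J)$. After a small perturbation, the entries of $\eta$
lie in $pJp$ for a projection $p\in1\otimes\cK$. Choose a partial isometry
$u\in1\otimes\cK$ with $u^*u=p$ and $pu=0$, and a positive $b\in pJp$ with
$\|\eta(1-b)\|<\frac12$. For $s,t\in[0,1]$, the column
$\xi_{s,t}=e_n+s\eta+t\,e_1ub$ satisfies
\[
 \xi_{s,t}^*\xi_{s,t}=(e_n+s\eta)^*(e_n+s\eta)+t^2b^2 .
\]
This is invertible if $s=0$ or $s=1$. It is also invertible if $t=1$, because
$\|(e_n+s\eta)f\|\ge\frac12-\|\eta\|\,\|bf\|$ for every unit vector $f$ in a
faithful representation. These three sides of the square join $\xi$ to $e_n$.
\end{proof}

\begin{definition}
Let $\cQ_n$ be the space of continuous sections of the bundle
$\GL(\cE^{\oplus n})/\GL(\cE)$ over $W$ which tend to the identity coset at
infinity. Let $\cQ$ be the direct limit of the $\cQ_n$. It is a point if
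$B=\emptyset$.
\end{definition}

\begin{proposition}\label{fibre}
The inclusion $\GL_1(\fJ)\to\GL_\infty(\fJ)$ is a weak equivalence, and there
is a homotopy fibre sequence
\[
 \GL_1(\fA)\to\GL_\infty(\fA)\to\cQ .
\]
\end{proposition}
\begin{proof}
The stabilizer of $e_n$ in $\GL_n(\fJ)$ is homeomorphic to
$\GL_{n-1}(\fJ)\times\fJ^{n-1}$. By proposition~\ref{ideal} and
lemma~\ref{columns}, each inclusion $\GL_{n-1}(\fJ)\to\GL_n(\fJ)$ with $n\ge2$
is therefore a weak equivalence.

The maps $\GL_n(\fA)\to\GL_n(\fC)\to\cQ_n$ are Serre fibrations, though they
need not be surjective. The fibre of the composite over the base point is
\[
 F_n=\{g\in\GL_n(\fA)\;|\;N(g)\in\GL_1(\fC)\oplus1_{n-1}\}.
\]
We must show that $\GL_1(\fA)\to F_n$ is a weak equivalence. Both groups fibre
over $\GL_1(\fC)$, with kernels $\GL_1(\fJ)$ and $\GL_n(\fJ)$, so it remains
to see that they have the same image.

Suppose that $N(g)=a\oplus1_{n-1}$ with $n\ge2$. Then $ge_n\in L_n(\fJ)$, so by
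lemma~\ref{columns} there is $g'\in\GL_n(\fJ)$ with $g'ge_n=e_n$. The matrix
$g'g$ is block triangular, and its upper left block is an element of
$\GL_{n-1}(\fA)$ lifting $a\oplus1_{n-2}$. By induction, $a$ lifts to
$\GL_1(\fA)$.
\end{proof}

\section{The Homotopy Groups of $\Gc$}\label{sec.hg}

Let $c_\alpha$ be the least integer such that
$H_{c_\alpha}(B_\alpha,\pa B_\alpha;\bbZ)\ne0$. The fundamental class mod $2$
shows that $c_\alpha\le l$, and $c_\alpha=0$ if $B_\alpha$ is closed. Put
\[
 m_\alpha=2(r_\alpha-l)+c_\alpha,\qquad m=\min_\alpha m_\alpha .
\]

\begin{lemma}\label{stiefel}
Suppose that $B\ne\emptyset$ and $m\ge1$. Then $\pi_k(\cQ)$ is trivial for
$k<m$, and
\[
 \pi_m(\cQ)\cong\bigoplus_{m_\alpha=m}
 H_{c_\alpha}(B_\alpha,\pa B_\alpha;\bbZ)\ne0 .
\]
\end{lemma}
\begin{proof}
Since $\cQ$ is a product over $\alpha$, we may treat one component and drop the
index. The set $\pi_k(\cQ_n)$ classifies compactly supported sections of a
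bundle over $W\times\bbR^k$. For $n\ge2$ its fibre is homotopy equivalent to a
complex Stiefel manifold which is $2r$-connected and has $\pi_{2r+1}=\bbZ$.
The structure group is connected, so it acts trivially on homotopy groups. As
$W$ is orientable of dimension $2l+1$, for every abelian group $\Lambda$ we
have
\[
 H^a_c(W\times\bbR^k;\Lambda)\cong H_{2l+1+k-a}(B,\pa B;\Lambda).
\]
This vanishes for $a>2r+1+k-m$. By obstruction theory \cite{Steenrod}, all
sections are homotopic if $k<m$. For $k=m$, they are classified by their
primary difference from the base section, which is an arbitrary element of
$H_c^{2r+1}(W\times\bbR^m;\bbZ)\cong H_c(B,\pa B;\bbZ)$.
\end{proof}

Using \eqref{palais} and proposition~\ref{stable}, define $\kappa_k$ to be the
composite
\[
 \kappa_k:\pi_k(\Gc(X;E))\to\pi_k(\GL_\infty(\fA))=K_{k+1}(\fA)\cong\rK_k(S).
\]

\begin{theorem}\label{main}
There is a long exact sequence, ending with the pointed set $\pi_0(\cQ)$,
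\[
 \cdots\to\pi_{k+1}(\cQ)\to\pi_k(\Gc(X;E))\overset{\kappa_k}{\longrightarrow}
 \rK_k(S)\overset{\delta_k}{\longrightarrow}\pi_k(\cQ)\to\cdots .
\]
If no $\Phi_i$ has finite fibres, then $\kappa_k$ is an isomorphism for all
$k\ge0$. Otherwise, $\kappa_k$ is an isomorphism for $0\le k\le m-2$. If
$m\ge1$, then $\kappa_{m-1}$ is surjective, and this connectivity is optimal:
either $\kappa_{m-1}$ is not injective or $\kappa_m$ is not surjective.
\end{theorem}
\begin{proof}
This is the homotopy sequence of proposition~\ref{fibre}. If there is no finite
fibre, then $\cQ$ is a point. The remaining assertions follow from
lemma~\ref{stiefel}.
\end{proof}

For a manifold with boundary we have $S=Y$, so theorem~\ref{main} contains
\eqref{rochon}. In the case excluded there, we can say exactly where the
formula first breaks down.

\begin{theorem}\label{sharp}
Let $X$ be a manifold with boundary and let $\Phi:\pa X\to Y$ be a finite
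covering. Suppose that $r=\deg\Phi\cdot\rank E$ is greater than $l=\dim Y$.
Then the least $k$ for which $\pi_k(\Gc(X;E))$ is not isomorphic to $\rK_k(Y)$
is
\[
 k=2(r-l)-1 .
\]
\end{theorem}
\begin{proof}
Here $m=2(r-l)$ and $\pi_m(\cQ)=H_0(Y;\bbZ)$. We will show that $\delta_m$
takes only even values. The surjection $\kappa_{m-1}$ then has a non-zero
kernel. Its source and target are finitely generated abelian groups, so they
cannot be isomorphic, and the result follows from theorem~\ref{main}.

We work over one component of $Y$, still denoted $Y$. After adding a
complementary bundle, an element of $\pi_m(\GL_\infty(\fC))$ is represented by
a section $g$ of $\GL(\cE\oplus\bbC^n)$ over $W\times\bbR^m$, equal to the
identity off a compact set. Its image in $\pi_m(\cQ)$ is the primary difference
between the standard $n$-frame and its image under $g$. Clutching with $g$
gives a bundle of class $\cE+n+u$ on $T^*Y\times\bbR^{2s}$, where $s=r-l+1$ and
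$u$ has compact support. By Bott periodicity, $u=\xi\beta^s$ with
$\xi\in K_c^0(T^*Y)$ and $\beta$ the Bott class. By the description of Chern
classes as obstructions to frames, the primary difference is, up to sign,
\[
 c_{r+1}(\cE+u)=\sum_{j\ge1}c_j(u)\,c_{r+1-j}(\cE)\ \in\
 H_c^{2r+2}(T^*Y\times\bbR^{2s};\bbZ)=\bbZ .
\]
(The Whitney formula is applied on the fibrewise one point compactification
over $Y$, whose cohomology contains the compactly supported cohomology as a
summand.)

This integer can be computed rationally. Products vanish on a suspension, so
$c_j(u)=(-1)^{j-1}(j-1)!\,\ch_j(u)$. Let $\nu_i\in H^{2i}_c(T^*Y;\bbZ)$ be the
$i$-th Newton polynomial in the Chern classes of $\xi$, which is rationally
$i!\,\ch_i(\xi)$. The Thom isomorphism shows that $\nu_i=0$ for $2i<l$. Up to
sign, our integer is
\[
 \sum_{l/2\le i\le l}(-1)^i\,\frac{(i+r-l)!}{i!}\,
 \big\langle\nu_i\,c_{l-i}(\cE),[T^*Y]\big\rangle .
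\]
The coefficient $(i+r-l)!/i!$ is even unless $r-l=1$ and $i=2j$ is even. In
that case we use the congruence $\nu_{2j}\equiv\nu_j^2\pmod 2$. Since $\nu_j=0$
for $2j<l$, only the term with $i=2j=l$ is left, and it suffices to show that
$\nu_j^2$ is even.

The class $\nu_j$ lies in $H^l_c(T^*Y;\bbZ)\cong H_l(Y;\bbZ)$, which is zero if
$Y$ is not orientable. If $Y$ is orientable, $\nu_j$ is $a$ times the Thom
class, and restriction to a fibre shows that $j!$ divides $a$. Then
$\langle\nu_j^2,[T^*Y]\rangle=\pm a^2\chi(Y)$. For $j\ge2$, the integer $a$ is
even. For $j=1$, $Y$ is a closed orientable surface and $\chi(Y)$ is even.
\end{proof}

\section{A Twisted Form of a Theorem of Serre}\label{sec.serre}

Let $\bU=\Un(r)$. A \textbf{finite free complex} is a pointed $\bU$-space
obtained from a fixed base point by attaching finitely many cells
$\bU\times D^a$. For such a space $M$, put
\[
 T(M)=\Map_*^{\bU}(M,\bU),
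\]
where $\bU$ acts on itself by conjugation. For a finite pointed complex $F$, we
have $T(\bU_+\wedge F)=\Map_*(F,\bU)$.

Call a pointed space $T$ \textbf{null} if $\Map_*(B\bbZ/2,T)$ is weakly
contractible. Miller's theorem \cite{Miller} says that finite complexes are
null. Since $M$ is free, it follows that $T(M)$ and its loop spaces are null.
The use of this theorem to produce non-zero homotopy groups goes back to
McGibbon and Neisendorfer \cite{MN}; see also \cite{BHM} for related results on
periodic homotopy groups. We need it together with a theorem of McGibbon
\cite{McGibbon}: if $I$ is a connected infinite loop space with torsion
fundamental group, then the $2$-completion of the $B\bbZ/2$-nullification of
$I$ is contractible.

\begin{lemma}\label{mcgibbon}
Let $T$ be a null loop space whose homotopy groups are finite $2$-groups. If
$f$ is a pointed map from an infinite loop space to $T$, then $\Omega^2f$ is
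null-homotopic. In particular, if $T$ is a homotopy retract of an infinite loop
space, then $\Omega^2T$ is weakly contractible.
\end{lemma}
\begin{proof}
Let $I$ be the universal cover of the base component of the source of $f$. It
is an infinite loop space. The base component of $T$ is null and $2$-complete,
so $I\to T$ factors up to homotopy through the contractible space in
McGibbon's theorem. Looping this map twice gives $\Omega^2f$.
\end{proof}

We next work in the stable category of spectra with a $\bU$-action, that is, of
modules over $\Sigma^\infty\bU_+$, and we omit $\Sigma^\infty$ from the
notation. Its compact objects are the retracts of shifts of finite free
complexes. A full subcategory is \textbf{thick} if it is closed under shifts,
cofibres and retracts. The following lemma removes the twisting. Its Gysin
sequence argument is an instance of the unipotence studied in \cite{MNN}.

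\begin{lemma}\label{untwist}
Let $M$ be a finite free complex, and let $M_0$ be the underlying space with
the trivial action. Then $\bU_+\wedge M_0$ belongs to the thick subcategory
generated by $M$.
\end{lemma}
\begin{proof}
Let $L$ be the localization whose kernel is the localizing subcategory
generated by $M$. Since $M$ is compact, $L$ preserves homotopy colimits, and
the compact objects in its kernel form the thick subcategory generated by $M$,
see \cite{Neeman}. Put $R=L(\bU_+)$. Its underlying spectrum is the
endomorphism spectrum of the module $L(\bU_+)$, so it is a ring spectrum. As
$L$ preserves colimits, the underlying spectrum of $L(P)$ is, for any module
$P$, the homotopy orbit spectrum $(R\wedge P)_{h\bU}$ formed with the right
action on $R$. We thus know that $(R\wedge M)_{h\bU}=0$, and we must show that
$R\wedge M_0=0$.

Let $P=MU\wedge R\wedge M$, with the trivial action on the complex cobordism
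spectrum $MU$. Then $P_{h\Un(r)}=0$. The unit sphere of $\bbC^j$ is
$\Un(j)/\Un(j-1)$, so the Thom isomorphism for $MU$ gives cofibre sequences
\[
 P_{h\Un(j-1)}\to P_{h\Un(j)}\to\Sigma^{2j}P_{h\Un(j)},\qquad 1\le j\le r.
\]
By descending induction, $P=0$. Let $DM_0$ be the Spanier--Whitehead dual of
$M_0$. The ring spectrum $R\wedge M_0\wedge DM_0$ then has trivial
$MU$-homology. The nilpotence theorem \cite{DHS} says that the kernel of the
$MU$-Hurewicz map of a ring spectrum consists of nilpotent elements. Applied to
the unit, it gives $R\wedge M_0\wedge DM_0=0$. Since $M_0$ is a stable retract
of $M_0\wedge DM_0\wedge M_0$, we get $R\wedge M_0=0$.
\end{proof}

\begin{proposition}\label{serre}
Let $r\ge2$, and let $M$ be a finite free complex whose reduced integral
homology is a non-zero finite $2$-group. Then $\pi_j(T(M))\ne0$ for infinitely
many $j$.
\end{proposition}
\begin{proof}
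Stable maps and homotopies between finite free complexes are realized after
finitely many suspensions. Since $\pi_j(T(M'))=[\Sigma^jM',\bU]_*^{\bU}$, the
assignment
\[
 M'\longmapsto\prod_{j\ge2}\pi_j(T(M'))\Big/\bigoplus_{j\ge2}\pi_j(T(M'))
\]
is therefore a cohomological functor on their stable category. It extends to
retracts, and its kernel $\mathcal T$ is a thick subcategory of the compact
objects.

Suppose that $M\in\mathcal T$. Let $\mathcal T_0$ consist of the finite spectra
$F$ with $2$-power torsion homology such that $\bU_+\wedge F\in\mathcal T$,
that is, $[\Sigma^jF,\bU]_*=0$ for large $j$. This is a thick subcategory, and
by lemma~\ref{untwist} it contains the non-zero spectrum $M_0$. By the thick
subcategory theorem \cite{HS}, there is $n\ge1$ such that $\mathcal T_0$
consists of all $2$-local finite spectra of type at least $n$.

Suppose that $n\ge2$. The periodicity theorem \cite{HS} provides a finite
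spectrum $F$ of type exactly $n-1\ge1$ and a map $\Sigma^eF\to F$, with $e>0$,
whose cofibre has type $n$. This cofibre lies in $\mathcal T_0$. For large $j$,
the space $T=\Map_*(\Sigma^jF,\bU)$ therefore satisfies $T\simeq\Omega^eT$, so
it is an infinite loop space. It is null and its homotopy groups are finite
$2$-groups. Lemma~\ref{mcgibbon} gives $F\in\mathcal T_0$, a contradiction.

So $n=1$, and $\mathcal T_0$ contains the mod $2$ Moore spectrum. This means
that multiplication by $2$ is bijective on $\pi_j(\Un(r))$ for large $j$. But
Serre \cite{Serre1} proved that a simply connected finite complex with non-zero
reduced mod $2$ homology has infinitely many homotopy groups containing $\bbZ$
or $\bbZ/2$. Applied to $\operatorname{SU}(r)$, this is again a contradiction.
\end{proof}

\section{The Periodicity Criterion}\label{sec.per}

In this section we write $G=\Gc(X;E)$, $J=\GL_1(\fJ)$ and $\Gamma=\GL_1(\fC)$.
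Proposition~\ref{ideal} and \eqref{palais} give a homotopy fibre sequence
\begin{equation}
 J\to G\to\Gamma .
\label{JG}\end{equation}
By propositions~\ref{stable} and~\ref{fibre},
\begin{equation}
 \Omega^2J\simeq J,\qquad \pi_k(J)\cong\rK_k(S').
\label{Jper}\end{equation}
The group $\Gamma$ is the product of the groups $\Gamma_\alpha$ of sections of
$\GL(\cE)$ over $W_\alpha$ which tend to the identity at infinity. Let
$M_\alpha$ be the one point compactification of the unitary frame bundle of
$\cE$ over $W_\alpha$. It is a finite free complex for $\Un(r_\alpha)$, and
polar decomposition gives $\Gamma_\alpha\simeq T(M_\alpha)$. In particular, the
homotopy groups of $\Gamma$ and of $G$ in positive degrees are finitely
generated.

\begin{theorem}\label{criterion}
The following conditions are equivalent.
\begin{enumerate}
\item Either no $\Phi_i$ has finite fibres, or $r_\alpha=1$ for every $\alpha$.
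\item $\Omega^2\Gc(X;E)\simeq\Gc(X;E)$.
\item $\Omega^{k+e}\Gc(X;E)\simeq\Omega^k\Gc(X;E)$ for some $k\ge0$ and
$e\ge1$.
\item $\Omega^k\Gc(X;E)$ is weakly equivalent to an infinite loop space for
some $k\ge0$.
\end{enumerate}
When they hold, $\pi_k(\Gc(X;E))\cong\rK_k(S')$ for all $k\ge0$.
\end{theorem}
\begin{proof}
Assume (1). Then $\Gamma$ consists of maps from $W$ to $\bbC^*$, so
$\pi_k(\Gamma)=H^{1-k}_c(W;\bbZ)$. This is zero, since $W$ is a vector bundle
of rank $l+1\ge2$ over $B$. Hence $G\simeq J$, and \eqref{Jper} gives (2) and
the last assertion. Clearly (2) implies (3), and (3) implies (4).

Assume (4). Let $P=\bbS^2\cup_2D^3$ be the mod $2$ Moore space, and let a prime
denote the functor $\Map_*(P,\cdot)$. From \eqref{JG} we get a fibre sequence
$J'\to G'\to\Gamma'$, where $J'$ and $\Omega^kG'$ are infinite loop spaces. The
space
\[
 \Gamma'\simeq\prod_\alpha T(P\wedge M_\alpha)
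\]
is a null loop space whose homotopy groups are finite $2$-groups. By
lemma~\ref{mcgibbon}, the map $\Omega^{k+2}G'\to\Omega^{k+2}\Gamma'$ is
null-homotopic. Its homotopy fibre therefore splits:
\[
 \Omega^{k+2}J'\simeq\Omega^{k+2}G'\times\Omega^{k+3}\Gamma' .
\]
Thus $\Omega^{k+3}\Gamma'$ is a retract of an infinite loop space. By the same
lemma, $\Omega^{k+5}\Gamma'$ is weakly contractible.

On the other hand, $M_\alpha$ is the Thom space of a vector bundle over a
compact manifold, so its reduced mod $2$ homology is non-zero. The reduced
integral homology of $P\wedge M_\alpha$ is then a non-zero finite $2$-group.
Proposition~\ref{serre} now rules out $r_\alpha\ge2$, which proves (1).
\end{proof}

For scalar scattering operators we have $S'=\emptyset$ and $\fJ=\cK$. The group
is then periodic, but it has the homotopy type of the stable unitary group,
whatever the boundary.

Under a mild condition, the failure of periodicity is already visible in the
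isomorphism classes of the homotopy groups. The condition holds if $B_\alpha$
is closed or orientable, hence for every manifold with boundary.

\begin{proposition}\label{torsion}
Suppose that $r_\alpha\ge2$ and $H_*(B_\alpha,\pa B_\alpha;\bbQ)\ne0$ for some
$\alpha$. Let $d$ be the largest integer with $H_c^d(W_\alpha;\bbQ)\ne0$, so
that $d=2l+1$ if $B_\alpha$ is closed. Then $\pi_{4p-3-d}(\Gc(X;E))$ has an
element of order $p$ for every sufficiently large prime $p$. In particular, the
homotopy groups of $\Gc(X;E)$ fall into infinitely many isomorphism classes.
\end{proposition}
\begin{proof}
Write $r=r_\alpha$. Take $p$ so large that $p>r+d$ and that
$H_c^*(W_\alpha;\bbZ)$ and $\rK_*(S')$ have no $p$-torsion. At $p$, the space
$\Un(r)$ is equivalent to $\bbS^1\times\bbS^3\times\dots\times\bbS^{2r-1}$, see
\cite{Serre2}. By \cite[Chapter XIII]{Toda}, for $2r\le n<4p-3$ the group
$\pi_n(\Un(r))_{(p)}$ vanishes unless $2p\le n\le 2p+2r-4$. For $n=2p$ and
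$n=4p-3$ it is $\bbZ/p$, generated respectively by
$\alpha_1\in\pi_{2p}(\bbS^3)$ and by $\alpha_1\circ\alpha_1$. Here all
suspensions of $\alpha_1$, which have order $p$, are denoted by the same
symbol.

Filtering by skeleta gives a spectral sequence from
$H_c^a(W_\alpha;\pi_n(\Un(r)))$ to $\pi_{n-a}(\Gamma_\alpha)$. After
localization at $p$, its terms vanish for $a>d$. If $n=2p$ or $n=4p-3$, the
coefficients vanish in degrees $n-d,\dots,n-1$. For these two values of $n$ we
obtain
\[
 \pi_{n-d}(\Gamma_\alpha)_{(p)}\cong H_c^d(W_\alpha;\pi_n(\Un(r))_{(p)})
 \cong H^d_c(W_\alpha;\bbZ/p)\ne0 .
\]
The first isomorphism sends a family of sections which is trivial on the
$(d-1)$-skeleton to the cochain of its restrictions to the $d$-cells. So it
commutes, up to sign, with composition by $\alpha_1$. There is therefore an
element $\gamma\in\pi_{2p-d}(\Gamma)$ of order $p$ with
$\gamma\circ\alpha_1\ne0$.

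Since $\pi_*(J)$ has no $p$-torsion, \eqref{JG} shows that $\gamma$ lifts to
some $\widetilde\gamma\in\pi_{2p-d}(G)$. The element
$\widetilde\gamma\circ\alpha_1\in\pi_{4p-3-d}(G)$ is killed by $p$, and it is
non-zero because it maps to $\gamma\circ\alpha_1$. The last assertion follows
from finite generation.
\end{proof}

\begin{remark}
The rational homology in proposition~\ref{torsion} can vanish when $X$ has
corners, for instance if $B_\alpha$ is a M\"obius band.
Theorem~\ref{criterion} still excludes any periodicity of the space in that
case. We have not excluded accidental isomorphisms between its homotopy groups.
\end{remark}

Finally, we obtain a converse to the contractibility theorem for cusp operators
of \cite{MR1,Rochon}.

\begin{corollary}
For a manifold with boundary, of dimension at least two, $\Gc(X;E)$ is
contractible if and only if $Y$ is a point.
\end{corollary}
\begin{proof}
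If $Y$ is a point, the fibre has positive dimension and theorem~\ref{main}
applies. Conversely, suppose that $G$ is contractible. By
theorem~\ref{criterion}, $\rK_*(S')=0$. In particular $S'\ne\emptyset$, so the
fibres have positive dimension and $S'=Y$.

By universal coefficients, $\rK^*(Y)=0$, so $Y$ is connected and rationally
acyclic. Moreover $H^2(Y;\bbZ)=0$, because the first Chern class maps
$\rK^0(Y)$ onto it. Hence $H_1(Y;\bbZ)=0$, and $Y$ is orientable. A closed
orientable manifold which is rationally acyclic is a point.
\end{proof}

\end{document}
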